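\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Rho}{\mathrm{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}
\title[Projective surfaces and the tautological connection]{Anti-self-dual Einstein metrics from projective surfaces via the tautological connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dunajski and Mettler showed that a projective surface determines an anti-self-dual Einstein four-manifold with non-zero scalar curvature and a parallel field of anti-self-dual null planes, and that locally there are no others. We give a short proof of both statements. For a metric with such a plane field, the anti-self-dual Einstein equations amount to one identity between $2\times2$ matrices of $2$-forms. The tautological connection of a projective surface satisfies this identity, and contracting the identity with a vector in the null plane shows that every solution is tautological. The descriptions of the Killing fields and of the Cartan connection follow.
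\end{abstract}
\maketitle

\section{Introduction}

Two torsion-free connections on a surface $N$ define the same projective structure $[\nabla]$ when their geodesics agree up to parametrisation. In~\cite{DM}, Dunajski and Mettler attach to $(N,[\nabla])$ an affine bundle $M\to N$ whose total space carries a neutral metric $g$ and a symplectic form $\Omega$. A representative $\nabla$, with Christoffel symbols $\Gamma^k_{ij}$ and Ricci tensor $R_{ij}$, identifies $M$ with $T^*N$, and in canonical coordinates $(x^i,\xi_i)$ the two tensors become
\begin{equation}\label{metric}
\begin{aligned}
g_\nabla&=d\xi_i\odot dx^i+\big(\xi_i\xi_j-\Gamma^k_{ij}\xi_k+R_{(ij)}\big)\,dx^i\odot dx^j,\\
\Omega_\nabla&=d\xi_i\wedge dx^i+\tfrac13R_{[ij]}\,dx^i\wedge dx^j.
\end{aligned}
\end{equation}
Their main result has two halves. First, $(g,\Omega)$ depends only on $[\nabla]$, the metric is anti-self-dual (ASD) and Einstein with scalar curvature $24$, and the vertical planes form a parallel ASD totally null distribution. Second, every ASD Einstein metric with scalar curvature $24$ which admits such a distribution is conformally flat or locally of the form~\eqref{metric}. The purpose of this article is to derive both halves, Theorems~\ref{construction} and~\ref{converse} below, from a single identity.

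Suppose that a neutral metric has a parallel null distribution, with leaves the level sets of $x^1,x^2$. Then the metric and the Hessians of these functions can be written as
\[
g=\eta_j\odot dx^j,\qquad {}^g\nabla dx^k=-\gamma^k_{ij}\,dx^i\otimes dx^j .
\]
Let $F$ be the curvature of the connection form $\gamma^k_{ij}dx^i$. The metric is ASD and Einstein with scalar curvature $24$ precisely when
\begin{equation}\label{key}
F^k_j-dx^k\wedge\eta_j\quad\text{is a multiple of }\delta^k_j .
\end{equation}
For $g_\nabla$ one finds $\gamma^k_{ij}=\Gamma^k_{ij}-\delta^k_i\xi_j-\delta^k_j\xi_i$, and~\eqref{key} is a two-line calculation. Conversely, contracting~\eqref{key} with a vector tangent to a leaf forces $\gamma^k_{ij}$ to have this form, with $\xi_j=-\frac13\gamma^k_{kj}$. Since~\eqref{key} determines $g$ algebraically from $F$, nothing is left to solve.

The metrics~\eqref{metric} modify the Riemann extensions of Patterson and Walker~\cite{PW}, and they occur before~\cite{DM} in the work of Calvi\~no-Louzao, Garc\'ia-R\'io, Gilkey and V\'azquez-Lorenzo~\cite{CGGV}. The classification in~\cite{DM} starts from Walker's normal form~\cite{Walker}. Anti-self-duality makes the metric coefficients cubic along the leaves, and the Einstein equations are then imposed on these cubics. The curvature calculations needed for this route are due to D\'iaz-Ramos, Garc\'ia-R\'io and V\'azquez-Lorenzo~\cite{DGV}; see also~\cite[\S7]{CGGV}. The proof below needs neither the normal form nor the general solution of the anti-self-duality equations, and it does not compute the Weyl or Ricci tensor in coordinates. It uses the Frobenius theorem, Weyl's description of projective equivalence, and the block decomposition of curvature in dimension four.

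Several of the ideas have earlier sources. Reading the Einstein condition from the curvature of $\Lambda^2_+$ goes back to~\cite{ST,AHS}. That sections of $M$ are representative connections is noted in~\cite{DM}. Building on Herzlich~\cite{Herzlich}, \v{C}ap and Mettler~\cite{CM1,CM2} use Cartan geometry to obtain a universal connection and Schouten tensor on such bundles, and prove the Einstein property for a much larger class of structures. Proposition~\ref{structure} is an elementary form of the projective case of their construction. When the $\gamma^k_{ij}$ are constant along the leaves they define a connection on the leaf space, as in Afifi's characterisation of Riemann extensions; see~\cite{Afifi} and~\cite[\S12]{Derdzinski}. Projective structures on spaces of null surfaces were found by Dunajski and West~\cite{DW} and by Calderbank~\cite{Calderbank}. What is added here is the use of~\eqref{key} to obtain the construction and the classification together, with an explicit canonical isometry.

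The proof is complete at the end of \S\ref{sec:converse}. In the last section we deduce the results of~\cite{DM} on Killing fields and on the Cartan connection.

\section{Preliminaries}

\subsection{Algebraic preliminaries}
Indices run over $1,2$, repeated indices are summed, and
\[
\alpha\odot\beta=\tfrac12(\alpha\otimes\beta+\beta\otimes\alpha),\qquad \alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha .
\]
Throughout, $\omega=(\omega^k)$ is the column of $1$-forms $\omega^k=dx^k$, where $x^1,x^2$ are functions with independent differentials. For a row $\alpha=(\alpha_j)$ of $1$-forms, $\omega\wedge\alpha$ is the matrix $(\omega^k\wedge\alpha_j)$, whereas $\alpha\wedge\omega=\alpha_j\wedge\omega^j$ and $\alpha\odot\omega=\alpha_j\odot\omega^j$. A matrix of $2$-forms is \emph{scalar} if it equals $\beta\,\Id$ for some $2$-form $\beta$.

\begin{lem}\label{algebra}
If $\omega\wedge\alpha$ is scalar, then $\alpha\odot\omega=0$. If $\omega\wedge\alpha=(\alpha\wedge\omega)\,\Id$, then $\alpha=0$.
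\end{lem}
\begin{proof}
The vanishing of the off-diagonal entries gives $\alpha_1=a\,\omega^2$ and $\alpha_2=b\,\omega^1$, and the equality of the diagonal entries gives $b=-a$. Hence $\alpha\odot\omega=0$. Moreover $\omega\wedge\alpha=a\,\omega^1\wedge\omega^2\,\Id$ and $\alpha\wedge\omega=-2a\,\omega^1\wedge\omega^2$, so the second hypothesis forces $a=0$.
\end{proof}

\subsection{Projective structures}
Our curvature conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\mathrm{Ric}(X,Y)=\tr(Z\mapsto R(Z,X)Y)$. By a theorem of Weyl~\cite{Weyl}, the torsion-free connections projectively equivalent to $\nabla$ are those with Christoffel symbols
\begin{equation}\label{weyl}
\Gamma^k_{ij}+\delta^k_i\Upsilon_j+\delta^k_j\Upsilon_i
\end{equation}
for some $1$-form $\Upsilon$.

In coordinates $x^i$ on the surface $N$, the connection form $\varphi^k_j=\Gamma^k_{ij}\omega^i$ satisfies $\varphi\wedge\omega=0$. At each point of $N$, the linear map $p\mapsto\omega\wedge p-(p\wedge\omega)\Id$ from rows of $1$-forms to matrices of $2$-forms is injective by Lemma~\ref{algebra}. Both spaces have dimension four, so there is a unique row $p_j=\Rho_{ij}\omega^i$ with
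\begin{equation}\label{schouten}
d\varphi+\varphi\wedge\varphi=\omega\wedge p-(p\wedge\omega)\,\Id .
\end{equation}
Contraction gives $R_{ij}=2\Rho_{ij}-\Rho_{ji}$. Thus $\Rho_{ij}=R_{(ij)}+\frac13R_{[ij]}$ is the projective Schouten tensor.

\subsection{Parallel null distributions}\label{sec:null}
Let $g$ be a neutral metric on a four-manifold, with Levi-Civita connection ${}^g\nabla$ and curvature $R$. Suppose that $\cD=\ker\omega^1\cap\ker\omega^2$ is totally null. A parallel distribution is integrable, so locally every parallel field of null planes is of this form. Since $g$ vanishes on $\cD$, we can write
\[
g=\eta\odot\omega
\]
for some row $\eta$, and $(\omega^j,\eta_j)$ is a coframe because $g$ is non-degenerate. Let $(e_j,f^j)$ be the dual frame. The $f^j$ span $\cD$, and $e_j^\flat=\frac12\eta_j$, $(f^j)^\flat=\frac12\omega^j$.

The distribution $\cD$ is parallel if and only if every ${}^g\nabla_X\omega^k$ annihilates $\cD$. As the Hessian ${}^g\nabla dx^k$ is symmetric, this is equivalent to
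\begin{equation}\label{hessian}
{}^g\nabla dx^k=-\gamma^k_{ij}\,\omega^i\otimes\omega^j
\end{equation}
for some functions $\gamma^k_{ij}=\gamma^k_{ji}$ on the four-manifold. In that case put
\[
\gamma^k_j=\gamma^k_{ij}\,\omega^i,\qquad F=d\gamma+\gamma\wedge\gamma .
\]
Then ${}^g\nabla e_j\equiv\gamma^k_j\otimes e_k$ modulo $\cD$, and hence $\omega^k(R(X,Y)e_j)=F^k_j(X,Y)$.

\subsection{Anti-self-duality}
The distribution $\cD$ is called ASD if $\omega^1\wedge\omega^2$ is. This holds for exactly one orientation, that of $\omega^1\wedge\eta_1\wedge\omega^2\wedge\eta_2$, which we use from now on. Applying the Hodge star in the orthonormal coframe $\frac12(\eta_j\pm\omega^j)$ gives the usual bases
\begin{align*}
\Lambda^2_-&=\operatorname{span}\{\omega^1\wedge\omega^2,\ \eta_1\wedge\eta_2,\ \eta\wedge\omega\},\\
\Lambda^2_+&=\operatorname{span}\{\omega^1\wedge\eta_2,\ \omega^2\wedge\eta_1,\ \omega^1\wedge\eta_1-\omega^2\wedge\eta_2\}.
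\end{align*}
Thus $\Lambda^2_+$ is spanned by the entries of the trace-free part of the matrix $\omega\wedge\eta$.

The curvature operator on $2$-forms is $\cR(Z^\flat\wedge W^\flat)=g(R(\cdot,\cdot)W,Z)$. With respect to $\Lambda^2_+\oplus\Lambda^2_-$ it has the block form
\begin{equation}\label{blocks}
\cR=\begin{pmatrix}C_++\frac{s}{12}&\phi\\ \phi^*&C_-+\frac{s}{12}\end{pmatrix},
\end{equation}
where $s$ is the scalar curvature, $\phi$ represents the trace-free Ricci tensor, and the trace-free endomorphisms $C_\pm$ are the two halves of the Weyl tensor; see~\cite{ST}, or~\cite[\S2.1]{BMN} for neutral signature. The metric is ASD if $C_+=0$.

\begin{lem}\label{criterion}
Suppose that $\cD$ is parallel. Then $g$ is ASD and Einstein with scalar curvature $24$ if and only if $F-\omega\wedge\eta$ is scalar.
\end{lem}
\begin{proof}
By~\eqref{blocks}, the three conditions on $g$ together say that $\cR\sigma=2\sigma$ for all $\sigma\in\Lambda^2_+$. Now
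\begin{equation}\label{RF}
\cR(\omega^k\wedge\eta_j)=4\,g(R(\cdot,\cdot)e_j,f^k)=2\,\omega^k(R(\cdot,\cdot)e_j)=2F^k_j .
\end{equation}
So they hold if and only if $F$ and $\omega\wedge\eta$ have the same trace-free part.
\end{proof}

\section{From projective structures to Einstein metrics}

\subsection{The tautological connection}
Let $(N,[\nabla])$ be a projective surface. Two connections have the same \emph{value} at $x\in N$ if their difference, which is a tensor, vanishes at $x$. In coordinates, a value is just an array of Christoffel symbols. Let $\pi:M\to N$ be the bundle of values of the connections in $[\nabla]$. By~\eqref{weyl} it is an affine bundle modelled on $T^*N$. A representative $\nabla$ identifies $T^*N$ with $M$ by sending the covector $\xi$ to the value
\begin{equation}\label{taut}
\gamma^k_{ij}=\Gamma^k_{ij}-\delta^k_i\xi_j-\delta^k_j\xi_i .
\end{equation}
As functions on $M$, the $\gamma^k_{ij}$ do not depend on $\nabla$, and they transform as Christoffel symbols when the coordinates $x^i$ are changed. Therefore $\gamma^k_j=\gamma^k_{ij}\omega^i$ is the connection form of a canonical connection on $\pi^*TN$, which we call \emph{tautological}. The notation anticipates that these $\gamma^k_{ij}$ will satisfy~\eqref{hessian}. Write $\lambda=\xi_i\omega^i$.

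\begin{prop}\label{structure}
The curvature $F=d\gamma+\gamma\wedge\gamma$ of the tautological connection is
\begin{equation}\label{F}
F=\omega\wedge\eta-(\eta\wedge\omega)\,\Id,\qquad\text{where}\quad \eta=d\xi-\xi\varphi+\lambda\xi+p .
\end{equation}
The tensor $\eta_j\otimes\omega^j$ on $M$ is independent of $\nabla$ and of the coordinates.
\end{prop}
\begin{proof}
In matrix notation $\gamma=\varphi-\omega\xi-\lambda\,\Id$. Using $\varphi\wedge\omega=0$ and $\lambda\wedge\lambda=0$, we get
\begin{align*}
F&=d\varphi+\varphi\wedge\varphi+\omega\wedge(d\xi-\xi\varphi+\lambda\xi)-d\lambda\,\Id,\\
\eta\wedge\omega&=d\lambda+p\wedge\omega .
\end{align*}
Together with~\eqref{schouten} this gives~\eqref{F}. By Lemma~\ref{algebra}, $\eta$ is the only row satisfying the first equation in~\eqref{F}, so it does not depend on $\nabla$. A change of coordinates with Jacobian matrix $a$ replaces $\omega$ by $a\omega$ and $F$ by $aFa^{-1}$. By the same uniqueness it replaces $\eta$ by $\eta a^{-1}$.
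\end{proof}

\subsection{The metric and the symplectic form}
We may therefore define, globally on $M$,
\[
g=\eta\odot\omega,\qquad\Omega=\eta\wedge\omega .
\]
Since $\eta_j=d\xi_j+(\xi_i\xi_j-\Gamma^k_{ij}\xi_k+\Rho_{ij})\,dx^i$, these are the tensors~\eqref{metric}. The forms $(\omega^j,\eta_j)$ are a coframe, so $g$ is a neutral metric and $\Omega$ is non-degenerate. The subbundles $\ker\eta$ and $\ker\omega$ are complementary, null and Lagrangian. The involution $I$ which equals $+1$ on the first and $-1$ on the second satisfies $\Omega(v,Iw)=2g(v,w)$. In the terminology of~\cite{DM}, such a pair $(\Omega,I)$ with $\Omega$ closed is a \emph{bi-Lagrangian structure}.

\begin{theo}\label{construction}
For every projective surface $(N,[\nabla])$, the form $\Omega$ is symplectic and the metric $g$ is ASD and Einstein with scalar curvature $24$. The vertical distribution of $M\to N$ is parallel, totally null and ASD.
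\end{theo}
\begin{proof}
The form $\Omega=d\lambda+p\wedge\omega$ is closed because $p\wedge\omega$ is pulled back from a surface. The gradient of $x^k$ is $2\,\p/\p\xi_k$, and the Hessian of a function is half the Lie derivative of $g$ along its gradient. So~\eqref{metric} gives
\begin{equation}\label{modelhessian}
{}^g\nabla dx^k=\mathcal L_{\p/\p\xi_k}\,g=\big(\delta^k_i\xi_j+\delta^k_j\xi_i-\Gamma^k_{ij}\big)\,\omega^i\otimes\omega^j=-\gamma^k_{ij}\,\omega^i\otimes\omega^j .
\end{equation}
Thus the vertical distribution is parallel, and the connection form of \S\ref{sec:null} is the tautological one. By~\eqref{F} the matrix $F-\omega\wedge\eta$ is scalar, and Lemma~\ref{criterion} applies.
\end{proof}

\section{Local characterization}\label{sec:converse}

We now prove~\cite[Theorem 4.1]{DM}, without the conformally flat alternative.

\begin{theo}\label{converse}
Let $(\hat M,\hat g)$ be a neutral ASD Einstein four-manifold with scalar curvature $24$, and let $\cD$ be a parallel ASD field of totally null planes. Then every point has a neighbourhood which is isometric to an open subset of $(T^*N,g_\nabla)$, for some torsion-free connection $\nabla$ on a surface $N$. The isometry takes $\cD$ to the vertical distribution.
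\end{theo}
\begin{proof}
By the Frobenius theorem we may assume that the leaves of $\cD$ are the connected fibres of a submersion $(x^1,x^2)$ onto an open set $N\subset\R^2$. As in \S\ref{sec:null}, write $\hat g=\hat\eta\odot\omega$ and define $\gamma^k_{ij}$ by~\eqref{hessian}. By Lemma~\ref{criterion} there is a $2$-form $\beta$ with
\begin{equation}\label{Fhat}
F=\omega\wedge\hat\eta+\beta\,\Id .
\end{equation}
Evaluate this on $(V,e_i)$ with $V\in\cD$. Since $\omega(V)=0$ and $\gamma(V)=0$, the result is
\[
V(\gamma^k_{ij})=-\delta^k_i\,\hat\eta_j(V)+\delta^k_j\,\beta(V,e_i).
\]
The left side is symmetric in $i$ and $j$. For $k=j\neq i$, this symmetry says that $\beta(V,e_i)=-\hat\eta_i(V)$. Hence
\begin{equation}\label{vertical}
V(\gamma^k_{ij})=-\delta^k_i\,\hat\eta_j(V)-\delta^k_j\,\hat\eta_i(V).
\end{equation}
Define
\begin{equation}\label{recover}
\xi_j=-\tfrac13\gamma^k_{kj},\qquad \Gamma^k_{ij}=\gamma^k_{ij}+\delta^k_i\xi_j+\delta^k_j\xi_i .
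\end{equation}
The trace of~\eqref{vertical} is $V(\xi_j)=\hat\eta_j(V)$. As $\hat\eta_1,\hat\eta_2$ are independent on $\cD$, the functions $(x^i,\xi_i)$ are local coordinates on $\hat M$, and we use them to identify our neighbourhood with an open subset of $T^*N$. Equation~\eqref{vertical} now reads $V(\Gamma^k_{ij})=0$. So the $\Gamma^k_{ij}$ depend only on $x$, and they define a torsion-free connection $\nabla$ on $N$.

By~\eqref{recover} and~\eqref{taut}, $\gamma$ is the tautological connection form of $[\nabla]$. Thus $F$ satisfies~\eqref{F} as well as~\eqref{Fhat}, and $\omega\wedge(\hat\eta-\eta)$ is scalar. Lemma~\ref{algebra} gives $\hat g=\hat\eta\odot\omega=\eta\odot\omega=g_\nabla$.
\end{proof}

\begin{rmk}\label{canonical}
The isometry is canonical. It sends $m\in\hat M$ to the value with Christoffel symbols $\gamma^k_{ij}(m)$. By~\eqref{hessian}, this is the unique value $\nabla^m$ such that
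\begin{equation}\label{intrinsic}
{}^{\hat g}\nabla d(u\circ\pi)\big|_m=\pi^*(\nabla^m du)
\end{equation}
for all functions $u$ on the local leaf space, $\pi$ being the projection. Consequently, if the leaves of $\cD$ are the fibres of a submersion $\hat M\to N$, then $N$ inherits a projective structure and the local maps fit together to a local isometry $\hat M\to M$ over $N$. For $\hat M=M$ this map is the identity, by~\eqref{modelhessian}.
\end{rmk}

\begin{rmk}\label{notflat}
Since $\cD$ is parallel and null, $\cR(\omega^1\wedge\omega^2)=4g(R(\cdot,\cdot)f^2,f^1)=0$. A conformally flat Einstein metric with $s=24$ has $\cR=2\,\Id$, so the conformally flat case allowed in~\cite{DM} never occurs.
\end{rmk}

\begin{rmk}
If the scalar curvature of $\hat g$ is $24\Lambda\neq0$, apply Theorem~\ref{converse} to $\Lambda\hat g$ and replace $\xi$ by $\Lambda\xi$. This gives
\[
\hat g=d\xi_i\odot dx^i+\big(\Lambda\,\xi_i\xi_j-\Gamma^k_{ij}\xi_k+\Lambda^{-1}R_{(ij)}\big)\,dx^i\odot dx^j ,
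\]
which is the one-parameter family of~\cite{CGGV,DM}. The same rescaling extends Theorem~\ref{construction} to this family.
\end{rmk}

\section{Killing fields and the Cartan connection}

\subsection{Killing fields}
A local diffeomorphism of $N$ which preserves $[\nabla]$ pushes forward values of connections, and so lifts to $M$. The lift preserves $g$ and $\Omega$, since they are canonical. If $K$ is a projective vector field, with $(\mathcal L_K\nabla)^k_{ij}=\delta^k_i\rho_j+\delta^k_j\rho_i$, then by~\eqref{taut} the lift of its flow is generated by
\begin{equation}\label{lift}
K^i\frac{\p}{\p x^i}+\Big(\rho_i-\xi_j\frac{\p K^j}{\p x^i}\Big)\frac{\p}{\p\xi_i}.
\end{equation}
The converse is the second half of~\cite[Theorem 3.10]{DM}.

\begin{theo}
Let $U\subset N$ be open. Every Killing field of $g$ on $\pi^{-1}(U)$ preserves $\Omega$ and is the lift~\eqref{lift} of a unique projective vector field on $U$.
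\end{theo}
\begin{proof}
By~\eqref{F} we have $\tr F=-3\Omega$, so~\eqref{RF} gives $\cR\Omega=-2\tr F=6\Omega$. We also know that $\cR=2$ on $\Lambda^2_+$, that $\cR(\omega^1\wedge\omega^2)=0$, and that $\tr\cR=s/2=12$. The eigenvalues of $\cR$ are therefore $2,2,2,6,0,0$. Thus $\Omega$ spans the eigenspace of a simple eigenvalue. As its norm is a non-zero constant, $g$ determines $\Omega$ up to sign.

The local flow $\psi_t$ of a Killing field hence preserves $\Omega$, then $I$, and then the vertical distribution. The fibres being connected, $\psi_t$ covers the local flow $\chi_t$ of a vector field $K$ on $U$. Isometries commute with taking Hessians, so by~\eqref{intrinsic} the value $\psi_t(m)$ is the push-forward of the value $m$ by $\chi_t$. By~\eqref{weyl}, one value at a point determines the whole fibre of $M$ there. So $\chi_t$ preserves $[\nabla]$, and $\psi_t$ is its lift.
\end{proof}

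\subsection{The Cartan connection}
Recall that $[\nabla]$ is \emph{flat} if locally it has a flat representative. The \emph{Libermann connection}~\cite{Libermann} of $(\Omega,I)$ is the unique connection which preserves $\Omega$ and $I$ and whose torsion vanishes on pairs of vectors from different eigenbundles of $I$.

\begin{prop}\label{libermann}
There is a row of functions $L$ such that
\begin{equation}\label{first}
d\omega=-\gamma\wedge\omega,\qquad d\eta=-\eta\wedge\gamma+L\,\omega^1\wedge\omega^2 .
\end{equation}
In particular, $\gamma$ defines the Libermann connection of $(\Omega,I)$. The distribution $\ker\omega$ is always integrable, and $\ker\eta$ is integrable if and only if $[\nabla]$ is flat.
\end{prop}
\begin{proof}
Both sides of the first equation vanish. Substituting~\eqref{F} into the Bianchi identity $dF=F\wedge\gamma-\gamma\wedge F$ and using $d\Omega=0$ gives $\omega\wedge(d\eta+\eta\wedge\gamma)=0$. Each entry of $d\eta+\eta\wedge\gamma$ is thus divisible by both $\omega^1$ and $\omega^2$, which is the second equation. The connection which $\gamma$ defines in the coframe $(\omega,\eta)$ preserves $\Omega$ and $I$, and by~\eqref{first} its torsion vanishes when one argument is vertical.

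The section of $M$ given by a representative $\nabla$ is $\xi=0$, and it pulls $\eta$ back to $p$. If $\ker\eta$ is integrable, its leaves are therefore locally the graphs of representatives with $p=0$, and these are flat by~\eqref{schouten}. Conversely, in affine coordinates for a flat representative we have $\eta=d\xi+\lambda\xi$. Then $d\eta=(\eta\wedge\omega)\xi-\lambda\wedge\eta$, so $\ker\eta$ is integrable.
\end{proof}

\begin{rmk}
This recovers the Cartan-geometric description in~\cite[Theorem 3.4]{DM}. The bundle $B\to M$ of adapted coframes $(\eta a,a^{-1}\omega)$, $a\in\mathrm{GL}(2,\R)$, is the pull-back of the coframe bundle $\mathcal F$ of $N$. So $\nabla$ identifies $B$ with $\mathcal F\times(\R^2)^*$. Lift $\omega,\eta,\gamma,\varphi$ to $B$ as tautological forms and connection forms. Then
\[
\begin{pmatrix}-\frac13\tr\gamma&-\eta\\ \omega&\gamma-\frac13(\tr\gamma)\Id\end{pmatrix}
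=\begin{pmatrix}-\frac13\tr\varphi+\lambda&-d\xi+\xi\varphi-\lambda\xi-p\\ \omega&\varphi-\frac13(\tr\varphi)\Id-\omega\xi\end{pmatrix},
\]
and by~\eqref{F} and~\eqref{first} the curvature of this $\mathfrak{sl}(3,\R)$-valued form is confined to the upper right block. The right side is the classical expression for Cartan's normal projective connection~\cite{Cartan} on $\mathcal F\times(\R^2)^*$, recalled in~\cite[\S2.4]{DM}, where $\mathrm{GL}(2,\R)$ acts through the automorphism $a\mapsto(\det a)a$. Hence $B$ is the Cartan bundle and $M$ is its quotient by $\mathrm{GL}(2,\R)$. The left side expresses the Cartan connection through the tautological form of $B$, written $(-\eta,\omega)$ to match the signs of~\cite{DM}, and the Libermann connection.
\end{rmk}

\end{document}
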